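\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\ent{\mathsf h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IE}{IE}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Preserving normality in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an ergodic endomorphism of a compact metrizable group $X$, and call a point normal if it is generic for the Haar measure. We prove that $xy$ is normal for every normal $x$ if and only if $y$ is completely deterministic. This extends a theorem of G.\ Rauzy and answers a question of T.\ Downarowicz and B.\ Weiss, with neither commutativity nor finite entropy assumed. The same equivalence holds, along increasing or tempered F\o lner sequences, for every action of a countably infinite amenable group by automorphisms of $X$ with completely positive entropy. For merely ergodic actions and tempered sequences, the only further obstruction lies in the Pinsker factor. The construction of normal points uses no specification property.
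\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\noindent\emph{Notions which appear here without a definition are collected in Section~\ref{S2}.}
\medskip

Let $T$ be a continuous surjective endomorphism of a compact metrizable group $X$, ergodic with respect to the Haar measure $\lambda$. A point is \emph{normal} if it is generic for $\lambda$. Every translation of $X$ carries almost every normal point to a normal point. Which translations do so without exception? We say that $y\in X$ \emph{preserves normality} if $xy$ is normal for all normal $x$. A fixed point of $T$ has this property. The inverse of a normal point does not, unless $X$ is trivial.

The expected answer comes from the theory of normal sequences. A point is \emph{completely deterministic} (briefly, \emph{deterministic}) if all measures that it quasi-generates have entropy zero. B.\ Weiss \cite{W} and T.\ Kamae \cite{K} used this notion to describe the subsequences of positive lower density along which all normal sequences remain normal. Soon afterwards G.\ Rauzy settled the case of the circle.

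\begin{thm}\label{rauzy}{\rm\cite{R}}
Let $X=\mathbb R/\Z$ and $Tx=bx$, where $b\ge2$ is an integer. A point preserves normality if and only if it is deterministic.
\end{thm}

The difficult part is to find, for a given nondeterministic $y$, a normal $x$ with $x+y$ not normal. One needs a joining under which the sum is not distributed according to $\lambda$, and one needs to lift the particular point $y$ to a pair quasi-generic for that joining. T.\ Downarowicz and B.\ Weiss \cite{DW} proved such a lifting theorem for systems with the weak specification property. Their motivation was the following problem.

\begin{ques}\label{q}{\rm\cite[Question 1.4]{DW}}
Does Theorem~\ref{rauzy} hold for all ergodic endomorphisms, of finite entropy, of compact metrizable Abelian groups?
\end{ques}

V.\ Bergelson and T.\ Downarowicz \cite{BD} showed that in this setting deterministic points preserve normality. They obtained the converse for particular groups, including tori and solenoids. Recently Downarowicz \cite{Do} extended the lifting theorem to arbitrary F\o lner sequences in $\N$. We answer Question~\ref{q} affirmatively, and we remove both the commutativity and the entropy assumption.

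\begin{thm}\label{endo}
Let $T$ be an ergodic continuous surjective endomorphism of a compact metrizable group. A point preserves normality if and only if it is deterministic. For Abelian groups this remains true when both notions refer to an arbitrary F\o lner sequence in $\N$.
\end{thm}

The phenomenon is not tied to a single transformation. Let a countably infinite amenable group $G$ act on $X$ by continuous automorphisms, and let normality and determinism refer to a F\o lner sequence $\F=(F_n)_{n\ge1}$ in $G$. (The Kamae--Weiss theorem was extended to amenable groups in \cite{BDV}.) We will assume that, for some constant $C\ge1$,
\begin{equation}\label{star}
|F_1\cup\dots\cup F_n|\le C|F_n|\qquad(n\ge1).
\end{equation}
All increasing and all tempered F\o lner sequences satisfy this condition.

\begin{thm}\label{cpe}
Suppose that $\lambda$ has completely positive entropy under the action of $G$ and that $\F$ satisfies \eqref{star}. A point of $X$ preserves normality if and only if it is deterministic.
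\end{thm}

Already for $G=\Z^2$, ergodicity is not enough here. There are nontrivial ergodic actions of entropy zero, and in them all points are deterministic, including the inverses of normal points. The next theorem shows that nothing else goes wrong. Recall that the Pinsker factor of $(X,\lambda)$ is a quotient group $X/H$.

\begin{thm}\label{gen}
Suppose that $\lambda$ is ergodic under the action of $G$ and that $\F$ is tempered. A point $y\in X$ preserves normality if and only if it is deterministic and its image in the Pinsker factor $X/H$ preserves normality.
\end{thm}

In this generality no specification property is at our disposal. An expansive action with completely positive entropy may even have no homoclinic points except the identity \cite{Me}. So, instead of gluing orbit segments, we draw $x$ at random from a Riesz product whose coefficients are correlated with the orbit of $y$. Three facts make this work.
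\begin{enumerate}
\item Positive entropy forces the orbit of a representation to have a quasi-independent subset of positive density, on which Riesz products can be built.
\item Up to a small exponential factor, the Haar measure behaves no worse than if large disjoint pieces of the orbit were independent. Together with an estimate for polynomials, this lets us change a normal point on a large F\o lner set while keeping control of all other averages.
\item T.\ Austin's weak Pinsker theorem \cite{Au} supplies coefficients which leave $x$ normal but bias the product $xy$.
\end{enumerate}
The extraction argument in (1) is that of G.\ Pisier \cite{P} from the theory of Sidon sets, and its input is the description of the Pinsker factor by N.-P.\ Chung and H.\ Li \cite{CL}. Riesz products were applied earlier to algebraic systems by A.\ Fan, K.\ Schmidt and E.\ Verbitskiy \cite{FSV}, to produce points (not required to be normal) correlated with a given sequence; see also \cite{HJLZ}.

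Section~\ref{S2} fixes the notation and lists the results that we quote. Section~\ref{S3} contains three key lemmas, corresponding to (1)--(3), and some auxiliary propositions. The theorems are proved in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

Throughout, $G$ is a countably infinite amenable group acting on a compact metrizable group $X$ by continuous automorphisms $T_g$. We fix a two-sided invariant metric $d\le1$ on $X$. Measures are Borel probability measures, and $C(X)$ consists of real functions. For a function $f$ and a finite set $A\subset G$ we write
$$
f^A=\prod_{g\in A}f\circ T_g .
$$
Similarly, $\omega^A=\prod_{g\in A}\omega_g$ for an indexed family of numbers $\omega$.

A nonempty finite set $S\subset G$ is \emph{$(K,\eps)$-invariant} if $|KS\setminus S|\le\eps|S|$. This property passes to finite disjoint unions. A statement holds for \emph{sufficiently invariant} sets if it holds for all $(K,\eps)$-invariant sets, for some finite $K$ and some $\eps>0$. A \emph{F\o lner sequence} is eventually $(K,\eps)$-invariant for all such $K$ and $\eps$. It is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|=O(|F_n|)$, which implies \eqref{star}. We will use \eqref{star} only through its consequence
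\begin{equation}\label{U}
|U(R)|\le CR,\quad\text{where }\ U(R)=\bigcup\{F_n:|F_n|\le R\}.
\end{equation}
A point $x$ \emph{generates} $\mu$ \emph{along} an infinite set $\mathcal J\subset\N$ if $\frac1{|F_n|}\sum_{g\in F_n}\delta_{T_gx}\to\mu$ weakly* as $n\to\infty$ in $\mathcal J$. We then say that $x$ \emph{quasi-generates} $\mu$. If $\mathcal J=\N$, the point is \emph{generic} for $\mu$.

We quote three general facts about amenable groups.

\begin{thm}\label{tools}\mbox{}
\begin{enumerate}[\rm(a)]
\item {\rm(Ornstein--Weiss lemma, see \cite{LW})} Let $\varphi\ge0$ be a monotone function on finite subsets of $G$, invariant under right translations and subadditive on disjoint sets. Then $\varphi(S)/|S|$ tends to a finite limit as $S$ becomes more and more invariant.
\item {\rm\cite{DHZ}} For any finite $K$ and $\eps>0$ there are finitely many $(K,\eps)$-invariant sets $S\ni1_G$ (\emph{shapes}) and a partition of $G$ into \emph{tiles} of the form $Sh$. We call $h$ the \emph{center} of the tile $Sh$.
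\item {\rm\cite{Au}} For any $\eps>0$, a free ergodic measure-preserving action of $G$ is isomorphic to the product of a Bernoulli shift and an action of entropy less than $\eps$.
\end{enumerate}
\end{thm}

A finite set $J\subset G$ is an \emph{independence set} for sets $V_1,\dots,V_k\subset X$ if $\bigcap_{g\in J}T_g^{-1}V_{i(g)}\ne\emptyset$ for every map $i:J\to\{1,\dots,k\}$. The sets $V_i$ have \emph{positive independence density} if, for some $q>0$, every sufficiently invariant $S$ contains an independence set of cardinality at least $q|S|$. Let $\IE(X)$ consist of the points $x$ such that any neighborhood of $x$ and any neighborhood of $1_X$ have positive independence density. The entropy of $\lambda$ equals the topological entropy, and we denote both by $\ent(X)$.

\begin{thm}\label{ie}\mbox{}
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Sections 7 and 8]{CL}} The set $\IE(X)$ is a closed invariant normal subgroup, and $X/\IE(X)$ is the Pinsker factor (the largest factor of entropy zero) of $(X,\lambda)$. If $\IE(X)=X$, then any finitely many nonempty open sets have positive independence density.
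\item {\rm\cite[Corollary 6.3]{Li}} If $Y\subset X$ is a closed invariant normal subgroup, then $\ent(X)=\ent(Y)+\ent(X/Y)$.
\end{enumerate}
\end{thm}

From now on $H=\IE(X)$. \emph{Completely positive entropy} means that $H=X$, and a reader interested only in Theorems~\ref{endo} and~\ref{cpe} may assume this.

\begin{prop}\label{HH}
We have $\IE(H)=H$.
\end{prop}

\begin{proof}
We first check that $H'=\IE(H)$ is normal in $X$. Let $w\in H'$, $x\in X$, $r>0$, and let $J$ be an independence set in $H$ for the $r$-balls around $w$ and $1_X$. Averaging over $z\in X$, we find $z$ such that $J'=\{g\in J:d(T_gz,x)<r\}$ has at least $q|J|$ elements, where $q>0$ is the Haar measure of an $r$-ball in $X$. Conjugation by $z$ shows that $J'$ is an independence set in $H$ for the $3r$-balls around $xwx^{-1}$ and $1_X$. Hence $xwx^{-1}\in H'$. Now $\ent(X/H')=\ent(H/H')+\ent(X/H)=0$, and the maximality of the Pinsker factor gives $H'=H$.
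\end{proof}

Let $\lambda_H$ be the Haar measure of $H$ and let $\lambda_a$ be its translate to the coset $Ha$. The map $T_g$ sends $\lambda_a$ to $\lambda_{T_ga}$, and $\lambda=\int\lambda_a\,d\lambda(a)$. For $f\in C(X)$ put $\bar f(a)=\int f\,d\lambda_a$. Define
$$
\Delta_F(x)=\sup_f\frac1{|F|}\sum_{g\in F}(f-\bar f)(T_gx),
$$
where $f$ ranges over the $1$-Lipschitz functions from $X$ to $[0,1]$. Then $0\le\Delta_F\le1$ and, for nonempty finite $F,K\subset G$,
\begin{align}
|\Delta_F(x)-\Delta_F(x')|&\le2\max_{g\in F}d(T_gx,T_gx'),\label{lip}\\
\Delta_F(x)&\le\frac1{|F|}\sum_{g\in F}\Delta_K(T_gx)+\max_{k\in K}\frac{|kF\triangle F|}{|F|}.\label{local}
\end{align}
We call $x$ \emph{relatively normal} if $\Delta_{F_n}(x)\to0$. Equivalently, all measures quasi-generated by $x$ are invariant under translations by $H$. Thus
\begin{equation}\label{split}
x\text{ is normal}\iff x\text{ is relatively normal and $Hx$ is normal in }X/H.
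\end{equation}

All representations of $X$ will be continuous and finite-dimensional. We write $f\prec\psi$ if
$$
f=\sum_ic_i\tr(B_i\tau_i),\qquad\psi=\sum_ic_i\tr\tau_i,
$$
where the $\tau_i$ are unitary representations, the matrices $B_i$ have operator norm at most $1$, $c_i\ge0$, and $\sum_ic_i\dim\tau_i<\infty$. Such a function $\psi$ is said to be \emph{of positive type}. Two relations $\prec$ can be added and, using tensor products, multiplied. A relation survives when both sides are composed with $T_g$, and when $f$ alone is translated or multiplied by a complex number of modulus at most $1$.

We have $\int\tau\,d\lambda_a=\Pi\,\tau(a)$, where $\Pi$ is the orthogonal projection onto the $H$-fixed vectors of $\tau$. Since $|\tr(B\Pi)|\le\tr\Pi$ whenever $\|B\|\le1$, we get
\begin{equation}\label{maj}
f\prec\psi\ \Longrightarrow\ \Bigl|\int f\,d\lambda_a\Bigr|\le\int\psi\,d\lambda_H\quad\text{for all }a\in X.
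\end{equation}
The same holds with $\lambda$ on both sides. A tensor product of fixed vectors is fixed, so for $\psi,\psi'$ of positive type
\begin{equation}\label{super}
\int\psi\psi'\,d\lambda_H\ge\int\psi\,d\lambda_H\int\psi'\,d\lambda_H.
\end{equation}

A real orthogonal representation $\pi$, of dimension $D\ge1$, will be called \emph{admissible} if it has no nonzero $H$-fixed vector. Because $H$ is normal, an irreducible orthogonal representation is either admissible or trivial on $H$. With an admissible $\pi$ we always associate the function
$$
\chi=\tfrac1{2D}\tr\pi,\qquad\text{so that }\ |\chi|\le\tfrac12\ \text{ and }\ \bar\chi=0.
$$

\section{Preparatory statements}\label{S3}

Fix an admissible representation. A finite set $A\subset G$ is a \emph{relation} if $\int\chi^A\,d\lambda_H>0$. A set $I\subset G$ is \emph{quasi-independent} if it contains no nonempty relation. For such $I$, for a finite $S$ and for functions $v_g\prec\chi$, expanding the product and using \eqref{maj} gives
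\begin{equation}\label{riesz}
\int\prod_{g\in I\cap S}(1+v_g\circ T_g)\,d\lambda_a=1\qquad(a\in X).
\end{equation}
The first key lemma provides large quasi-independent sets.

\begin{lem}\label{qi}
For every admissible representation there is a random quasi-independent set $I\subset G$ whose distribution is invariant under right translations and for which $\delta=\mathbb P(1_G\in I)$ is positive.
\end{lem}

\begin{proof}
Let $p=\frac1{6D}$ and $\eps=\frac p8$. Choose $r>0$ such that $d(x,x')\le r$ implies $|\chi(x)-\chi(x')|\le\eps$. Cover $H$ by finitely many nonempty relatively open sets of diameter at most $r$. By Proposition~\ref{HH} and Theorem~\ref{ie}(a), there is $q>0$ such that, for large $n$, the set $F_n$ contains an independence set $J$ for this cover with $|J|\ge q|F_n|$.

The closed subgroup $H_J=\{(T_gw)_{g\in J}:w\in H\}$ is then $r$-dense in the product group $H^J$ with the maximum metric. So we can select, in a Borel way, an element $b(z)$ of each coset $H_Jz$ within distance $r$ of the identity, depending only on the coset. The map $z\mapsto zb(z)^{-1}$ takes values in $H_J$, commutes with left translations by $H_J$, and moves points by at most $r$. In particular, it sends the Haar measure of $H^J$ to that of $H_J$. Therefore
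\begin{multline}\label{count}
\sum_{A\subset J}\int\chi^A\,d\lambda_H=\int(1+\chi)^J\,d\lambda_H\\
\le\int_{H^J}\prod_{g\in J}\bigl(1+\eps+\chi(z_g)\bigr)\,dz=(1+\eps)^{|J|}.
\end{multline}

Let $J'$ contain each element of $J$ independently with probability $p$. If $A$ is a relation, then $(2D)^{|A|}\int\chi^Ad\lambda_H$ is a positive integer, hence $p^{|A|}\le3^{-|A|}\int\chi^Ad\lambda_H$. By \eqref{count}, the probability that $J'$ contains a relation with at least $p|J|/4$ elements is at most $\exp(-p|J|/8)$. For large $n$ we can thus choose $J'$ containing no such relation and having at least $p|J|/2$ elements.

Remove from $J'$ a maximal relation (possibly empty). By \eqref{super}, a disjoint union of relations is a relation, so the remaining set $I_n\subset F_n$ is quasi-independent. It has at least $pq|F_n|/4$ elements.

Quasi-independent sets form a closed subset of $\{0,1\}^G$, invariant under right translations. Let $h$ be uniformly distributed in $F_n$. Any accumulation point of the distributions of $I_nh^{-1}$ is invariant, by the F\o lner property, and has $\delta\ge pq/4$.
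\end{proof}

The next two propositions draw large deviation estimates from this lemma.

\begin{prop}\label{ld}
Let $\K\subset C(X)$ be compact and let $\eps>0$. There is $M>0$ such that, for all finite $S\subset G$, all $f_g\in\K$, $a\in X$ and $s>0$,
$$
\log\int\exp\Bigl(s\sum_{g\in S}f_g\circ T_g\Bigr)d\lambda_a\le s\sum_{g\in S}\bar f_g(T_ga)+(\eps s+Ms^2)|S|.
$$
\end{prop}

\begin{proof}
We may assume that $H$ is nontrivial. Consider first an admissible representation, the set $I$ from Lemma~\ref{qi}, and real functions $v_g\prec\chi$. For $|v|\le1$ we have $\exp(\sigma v)\le(1+v\tanh\sigma)\cosh\sigma$. So \eqref{riesz} gives
$$
\int\exp\Bigl(\sigma\sum_{g\in I\cap S}v_g\circ T_g\Bigr)d\lambda_a\le(\cosh\sigma)^{|S|}\le\exp(\sigma^2|S|).
$$
The sum over $S$ is $\delta^{-1}$ times the expectation of the sum over $I\cap S$. By Jensen's inequality,
\begin{equation}\label{subg}
\log\int\exp\Bigl(s\sum_{g\in S}v_g\circ T_g\Bigr)d\lambda_a\le\delta^{-2}s^2|S|.
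\end{equation}

By the Peter--Weyl theorem, $\K$ has a finite $\frac\eps2$-net consisting of linear combinations $f'$ of matrix entries of irreducible orthogonal representations. Only admissible representations contribute to $f'-\bar{f'}$. Taking a direct sum, we find one admissible representation and a constant $R$ such that, for each $f\in\K$, the function $f-\bar f$ is uniformly within $\eps$ of $Rv$ for some real $v\prec\chi$. Since $\bar f_g\circ T_g$ is constant on $Ha$, the assertion follows from \eqref{subg} with $M=R^2\delta^{-2}$.
\end{proof}

\begin{prop}\label{ae}\mbox{}
\begin{enumerate}[\rm(a)]
\item For every $\theta>0$ there are a finite set $K$ and $s'\in(0,1]$ such that $\phi=\Delta_K$ satisfies $\max\bar\phi<\theta$ and, for all finite $S$ and all $a\in X$,
\begin{equation}\label{phi}
\log\int\exp\Bigl(s'\sum_{g\in S}\phi\circ T_g\Bigr)d\lambda_a\le s'\theta|S|.
\end{equation}
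\item If \eqref{star} holds then, for every $a\in X$, $\lambda_a$-almost every point is relatively normal.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\eps=\theta/10$ and let $\K$ be a finite $\eps$-net in the set of $1$-Lipschitz functions from $X$ to $[0,1]$. Apply Proposition~\ref{ld} with $s=\eps/M$, and Markov's inequality. For $f\in\K$, the average of $(f-\bar f)\circ T_g$ over $K$ exceeds $3\eps$ with $\lambda_a$-probability at most $\exp(-\eps^2|K|/M)$. Hence $\bar\phi\le5\eps+|\K|\exp(-\eps^2|K|/M)$, which is less than $\theta$ for large $K$. Another application of Proposition~\ref{ld}, to the single function $\phi$, yields \eqref{phi} for small $s'$.

(b) By \eqref{U} and \eqref{phi}, the sum of $\phi\circ T_g$ over $U(2^i)$ exceeds $2C\theta2^i$ with probability at most $\exp(-s'\theta2^i)$. Almost surely this happens for only finitely many $i$. If $2^{i-1}<|F_n|\le2^i$ then $F_n\subset U(2^i)$. As $\phi\ge0$, \eqref{local} gives $\limsup_n\Delta_{F_n}\le4C\theta$ almost surely, and $\theta$ is arbitrary.
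\end{proof}

The second key lemma will take the place of specification. Given $r>0$, let $k(x)=\max\{\frac r2-d(x,1_X),0\}$ and $\kappa=k*k/\|k\|_2^2$. The function $k$ is real, symmetric and central, so its coefficients in the basis of irreducible characters are real. Hence $\kappa$ is of positive type. Moreover, $0\le\kappa\le1=\kappa(1_X)$, and $\kappa$ vanishes outside the $r$-ball around $1_X$. For a finite $E\subset G$ and $a\in X$ put
$$
p(E)=\int\kappa^E\,d\lambda_H>0,\qquad d\lambda_a^E(x)=\frac{\kappa^E(xa^{-1})}{p(E)}\,d\lambda_a(x).
$$
The measure $\lambda_a^E$ is carried by the points $x\in Ha$ with $d(T_gx,T_ga)\le r$ for all $g\in E$.

\begin{lem}\label{dec}
Let $\K\subset C(X)$ be compact and let $\gamma>0$. For every small enough $r>0$ the following holds. If $E,S_1,\dots,S_l$ are disjoint and sufficiently invariant (in terms of $r$ and $\gamma$ only), and $W=S_1\cup\dots\cup S_l$, then for all $f_g\in\K$ and $a\in X$
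$$
\log\int\exp\Bigl(\sum_{g\in W}f_g\circ T_g\Bigr)d\lambda_a^E\le\gamma|E\cup W|+\sum_{i=1}^l\log\int\exp\Bigl(\sum_{g\in S_i}f_g\circ T_g\Bigr)d\lambda_a.
$$
\end{lem}

\begin{proof}
Let $r$ be so small that $d(x,x')\le r$ implies $|f(x)-f(x')|\le\gamma/2$ for all $f\in\K$. By \eqref{super}, Theorem~\ref{tools}(a) applies to $-\log p$. So, for sufficiently invariant $S$, the ratio $-\log p(S)/|S|$ is within $\gamma/4$ of its limit. This applies to $E$, to each $S_i$ and to $E\cup W$, and gives
\begin{equation}\label{ratio}
\frac{p(E\cup W)}{p(E)\prod_ip(S_i)}\le\exp\bigl(\tfrac\gamma2|E\cup W|\bigr).
\end{equation}
Let $\Phi_i=\exp(\sum_{g\in S_i}f_g\circ T_g)$. For $x\in Ha$, the choice of $r$ implies
$$
\Phi_i(x)\le\frac{\exp(\frac\gamma2|S_i|)}{p(S_i)}\int\Phi_i(z_i)\,\kappa^{S_i}(xz_i^{-1})\,d\lambda_a(z_i).
$$
Multiply these inequalities and integrate with respect to $\lambda_a^E$. By \eqref{maj}, for any $z_1,\dots,z_l$,
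$$
\int\kappa^E(xa^{-1})\prod_i\kappa^{S_i}(xz_i^{-1})\,d\lambda_a(x)\le p(E\cup W).
$$
Fubini's theorem and \eqref{ratio} finish the proof.
\end{proof}

Lemma~\ref{dec} gives only upper bounds. The one lower bound that we need will come from a form of the classical two-constants theorem (compare the estimates for polynomials in \cite{BEK}).

\begin{prop}\label{two}
There are a measure $\mathfrak m$ on $[\frac14,\frac12]$ and a constant $L$ with the following property. If $P$ is a polynomial with $P(0)=1$ and $\log|P|\le m$ on the closed unit disc, then
$$
\int\bigl(m-\log|P(t)|\bigr)\,d\mathfrak m(t)\le Lm.
$$
\end{prop}

\begin{proof}
Consider the harmonic measure at $0$ of the unit disc with the segment $[\frac14,\frac12]$ removed. It gives the segment a positive mass $1/L$. Let $\mathfrak m$ be its normalized restriction to the segment. The function $m-\log|P|$ is superharmonic, so its integral with respect to the harmonic measure is at most its value $m$ at $0$. It is also nonnegative on the unit circle.
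\end{proof}

The third key lemma selects the coefficients of the Riesz products. Let $\Omega=[-1,1]^G$. For each admissible representation we fix a random set $I$ as in Lemma~\ref{qi}. Given a real $u\prec\chi$, a number $s>0$ and a finite $S\subset G$, define, for $\omega\in\Omega$ and $t\in[\frac14,\frac12]$,
\begin{gather*}
R_S=\prod_{g\in I\cap S}(1+t\omega_g\,u\circ T_g),\qquad\Psi_S(x,y)=\sum_{g\in S}\chi(T_g(xy)),\\
\beta_S(a,y,\omega,I,t)=\log\int\exp\bigl(-s\Psi_S(x,y)\bigr)R_S(x)\,d\lambda_a(x).
\end{gather*}
By \eqref{riesz}, $R_S$ is a probability density with respect to every $\lambda_a$. The function $\beta_S$ is continuous and $|\beta_S|\le s|S|/2$.

\begin{lem}\label{join}
Let $\nu$ be an invariant measure on $X$ of positive entropy. There exist an admissible representation, a real $u\prec\chi$, numbers $s,c\in(0,1]$, and a measure $\xi$ on $X\times\Omega$ with first marginal $\nu$, such that
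\begin{enumerate}[\rm(i)]
\item $\int\omega^A\,d\xi=0$ for every nonempty finite $A\subset G$,
\item $\E\,\beta_S\le-sc|S|$ for every finite $S\subset G$ and every $t\in[\frac14,\frac12]$.
\end{enumerate}
In {\rm(ii)} the variables $a$, $(y,\omega)$ and $I$ are independent, the first two with distributions $\lambda$ and $\xi$.
\end{lem}

\begin{proof}
Since $X/H$ has topological entropy zero, $H$ is nontrivial. Consider the countable family of pairs $(\pi,u)$, where $\pi$ is irreducible and admissible (one from each equivalence class) and $2Du$ is a matrix entry of $\pi$. To each pair assign the function
$$
f(y)=\int u(x)\chi(xy)\,d\lambda(x).
$$
These functions separate points. Indeed, suppose that they all agree at $y$ and $y'$. Then $x\mapsto\chi(xy)-\chi(xy')$ lies in the span of the entries of $\pi$ and is orthogonal to them, so it vanishes. Taking $x=y^{-1}$ shows that $\pi(y^{-1}y')$ is the identity. This extends to all admissible representations, including $\pi\otimes\tau$ with $\tau$ trivial on $H$. Thus every irreducible representation sends $y^{-1}y'$ to the identity, and $y=y'$.

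For $m\in\N$, call a measure $\xi$ on $X\times\Omega$ \emph{$(\pi,u,m)$-good} if it satisfies (i) and
\begin{equation}\label{good}
\E\,\beta_S\le\Bigl(-\frac sm+ms^2\Bigr)|S|\quad\text{for all $S$, all $t\in[\tfrac14,\tfrac12]$ and all $s>0$}.
\end{equation}
In Steps 1--3 we assume that $\nu$ is ergodic and construct a good measure with first marginal $\nu$.

\smallskip\noindent\emph{Step 1: the coefficients.}
The product of $\nu$ with a nontrivial Bernoulli shift is free and ergodic. By Theorem~\ref{tools}(c), $\nu$ is therefore a factor of the product of a Bernoulli shift and a system $Z$ of entropy smaller than that of $\nu$. Every Bernoulli shift is a factor of $\mathbb B=\{-1,1\}^{G\times\N}$, with the uniform product measure $db$ and the action $(gb)_{h,i}=b_{hg,i}$. We obtain an equivariant map $y=y(b,z)$ from $\mathbb B\times Z$ to $X$, with distribution $\nu$, which is not a function of $z$ alone.

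Choose $(\pi,u)$ so that $f(y(b,z))$ is not a function of $z$ alone. Then, for some nonempty finite $A\subset G\times\N$, the Walsh coefficient
$$
\hat f(z)=\int b^Af(y(b,z))\,db
$$
does not vanish almost everywhere. Let $K_A$ be the projection of $A$ to $G$, and write $Ag=\{(hg,i):(h,i)\in A\}$.

Enlarge $Z$ by independent labels, uniform in $[0,1]$, indexed by $G$. Let $Z_0$ be the event that the label at $1_G$ exceeds all other labels in $K_A^{-1}K_A$. Call $g$ \emph{marked} if $gz\in Z_0$. The sets $Ag$ with $g$ marked are pairwise disjoint. The number $\theta_0=\int_{Z_0}|\hat f|\,dz$ lies in $(0,1]$. Put $\sigma=\delta\theta_0/8$ and
$$
\omega_g=\sigma\,\mathbf 1_{Z_0}(gz)\,\sgn\bigl(\hat f(gz)\bigr)\,b^{Ag}.
$$
Let $\xi$ be the distribution of $(y,\omega)$. Given $z$, the $\omega_g$ are independent with mean zero, so (i) holds. By equivariance,
\begin{equation}\label{corr}
\E\bigl[\omega_gf(T_gy)\bigr]=\sigma\theta_0\qquad(g\in G).
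\end{equation}

\smallskip\noindent\emph{Step 2: the mean.}
We claim that
\begin{equation}\label{mean}
\E\int\Psi_S(x,y)R_S(x)\,d\lambda(x)\ge\sigma^2|S|.
\end{equation}
Expand $R_S=\sum_{J\subset I\cap S}t^{|J|}\omega^Ju^J$. The empty set contributes zero.

Let $J=\{h\}$. If $\chi\circ T_g\ne\chi\circ T_h$, the irreducible representations $\pi\circ T_g$ and $\pi\circ T_h$ are inequivalent, so $\int u(T_hx)\chi(T_g(xy))\,d\lambda(x)=0$. Otherwise this integral equals $f(T_hy)$. The second case occurs at least for $g=h$. By \eqref{corr}, the singletons together contribute at least $t\delta\sigma\theta_0|S|\ge2\sigma^2|S|$.

If $|J|\ge2$ then $|t^{|J|}\omega^J|\le\sigma^2$. Moreover, by \eqref{maj} and \eqref{riesz}, for each $g$
$$
\sum_{J\subset I\cap S}\Bigl|\int u^J(x)\chi(T_g(xy))\,d\lambda(x)\Bigr|\le\int(\chi\circ T_g)\,(1+\chi)^{I\cap S}\,d\lambda_H\le\frac12.
$$
So these sets contribute at most $\sigma^2|S|$ in absolute value, and \eqref{mean} follows.

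\smallskip\noindent\emph{Step 3: the exponential moment.}
Let $\eps=\sigma^2/4$. Choose a finite $\Lambda\subset G\times\N$ such that the conditional expectation $\Phi(b,z)$ of the matrix $\pi(y)$, given $z$ and $b|_\Lambda$, satisfies $\E\|\pi(y)-\Phi\|\le\eps$. Note that $\|\Phi\|\le1$. Put
$$
\Psi'(x,b,z)=\sum_{g\in S}\tfrac1{2D}\tr\bigl(\pi(T_gx)\Phi(gb,gz)\bigr).
$$
Then
\begin{equation}\label{appr}
\E\sup_x|\Psi_S-\Psi'|\le\eps|S|/2.
\end{equation}

Fix $a,z,I,t$. Partition $G\times\N$ into \emph{blocks}: the sets $Ag$ with $g$ marked, and the remaining singletons. For each $x$, the measure $R_S(x)\,db$ is a probability on $\mathbb B$ under which the restrictions of $b$ to the blocks are independent. The $g$th summand of $\Psi'$ is bounded by $\frac12$ and depends on $b$ only through $b|_{\Lambda g}$. So $\Psi'$ depends on at most $|\Lambda||S|$ blocks, and a change in one block changes it by at most $|A||\Lambda|$. The bounded differences inequality \cite{Mc} gives
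\begin{equation}\label{mcd}
\int\exp(-s\Psi')R_S(x)\,db\le\exp\bigl(-s\psi(x)+|A|^2|\Lambda|^3s^2|S|\bigr),
\end{equation}
where $\psi(x)=\int\Psi'R_S(x)\,db$.

In the $g$th summand of $\psi$, the factors of $R_S$ whose index $h$ satisfies $Ah\cap\Lambda g=\emptyset$ integrate to $1$. The other indices lie in $K_0g$, where the finite set $K_0$ depends only on $A$ and $\Lambda$. Thus $\psi=\sum_{g\in S}f_g\circ T_g$, where $|f_g|\le\frac12$ and $f_g$ is a linear combination of products of an entry of $\pi$ with some $u^J$, $J\subset K_0$. These functions lie in a compact set which does not depend on $S,a,z,I,t$. Proposition~\ref{ld} and \eqref{mcd} now give a constant $M$, independent of $S,a,z,I,t,s$, with
$$
\log\iint\exp(-s\Psi')R_S\,db\,d\lambda_a\le-s\iint\Psi'R_S\,db\,d\lambda_a+(\eps s+Ms^2)|S|.
$$
By Jensen's inequality, the left side is at least the mean over $b$ of $\log\int\exp(-s\Psi')R_S\,d\lambda_a$. Average over $a,z,I$, and use \eqref{appr} to replace $\Psi'$ by $\Psi_S$ on both sides. In view of \eqref{mean}, we get
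$$
\E\,\beta_S\le(-\sigma^2s+2\eps s+Ms^2)|S|=\bigl(-\tfrac12\sigma^2s+Ms^2\bigr)|S|.
$$
So $\xi$ is $(\pi,u,m)$-good for large $m$.

\smallskip\noindent\emph{Step 4: general $\nu$.}
For each of the countably many triples $(\pi,u,m)$, the good measures form a compact convex set, and hence so do their first marginals. The ergodic components of $\nu$ with positive entropy have positive total weight. Thus, for some triple, $\nu=\alpha\nu_1+(1-\alpha)\nu_2$, where $\alpha>0$ and $\nu_1$ is the first marginal of a good measure $\xi_1$. Let
$$
\xi=\alpha\xi_1+(1-\alpha)\,\nu_2\times\delta_0 .
$$
Condition (i) holds. For $\omega=0$ we have $R_S=1$, and \eqref{subg} bounds $\beta_S$ by $\delta^{-2}s^2|S|$. Together with \eqref{good}, this gives $\E\beta_S\le(-\alpha s/m+(m+\delta^{-2})s^2)|S|$. So (ii) holds with $c=\frac\alpha{2m}$ and a small $s$.
\end{proof}

\section{The main proof}\label{S4}

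We prove the two implications separately and then deduce the theorems. The first implication holds for any F\o lner sequence. It is a case of the known disjointness of completely positive entropy from zero entropy, for which Proposition~\ref{ld} gives a short proof.

\begin{prop}\label{easy}
If $x$ is normal and $y$ is deterministic, then $xy$ is relatively normal.
\end{prop}

\begin{proof}
Let $(x,y)$ quasi-generate a measure $\zeta$. Its marginals are $\lambda$ and a measure $\nu$ of entropy zero. Take $f\in C(X)$ with $\bar f=0$, a Borel set $B\subset X$, and $\eps>0$. Let $\mathcal P_n$ be the partition generated by the sets $T_g^{-1}B$, $g\in F_n$. For an atom $Q$ of positive measure let $S_Q=\{g\in F_n:T_gQ\subset B\}$. Invariance of $\zeta$, Jensen's inequality on each $X\times Q$, and Proposition~\ref{ld} give, for $s>0$,
\begin{align*}
s|F_n|\int f\otimes\mathbf 1_B\,d\zeta&\le\sum_Q\nu(Q)\log\Bigl(\frac1{\nu(Q)}\int\exp\Bigl(s\sum_{g\in S_Q}f\circ T_g\Bigr)d\lambda\Bigr)\\
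&\le-\sum_Q\nu(Q)\log\nu(Q)+(\eps s+Ms^2)|F_n|.
\end{align*}
The entropy of $\mathcal P_n$ is $o(|F_n|)$. Dividing by $s|F_n|$ and letting successively $n\to\infty$, $s\to0$ and $\eps\to0$, we see that the integral is nonpositive. The same applies to $-f$, so it is zero.

It follows that $\int f\otimes\mathbf 1_B\,d\zeta=\int\bar f\otimes\mathbf 1_B\,d\zeta$ for all $f\in C(X)$. Hence $\zeta$ is invariant under left translations of the first coordinate by $H$, and its image under multiplication is $H$-invariant. Every measure quasi-generated by $xy$ is such an image.
\end{proof}

\begin{prop}\label{hard}
Assume \eqref{star}, and assume that $\lambda$-almost every point is normal. If $y$ is not deterministic, then there is a normal $x$ such that $xy$ is not normal.
\end{prop}

\begin{proof}
Let $y$ generate, along $\mathcal J$, a measure $\nu$ of positive entropy. Let $\chi,I,u,s,c,\xi$ be as in Lemma~\ref{join}.

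\smallskip\noindent\emph{Step 1: reduction to an approximation statement.}
Let $v$ be an entry of a nontrivial irreducible orthogonal representation $\tau$, and let $f\in C(X)$, $|f|\le1$. Then
$$
\frac1{|F_n|}\sum_{g\in F_n}f(T_gy)\,v\circ T_g\ \prec\ \frac1{|F_n|}\sum_{g\in F_n}\tr\tau\circ T_g.
$$
The right side tends to zero in $L^2(\lambda)$. By \eqref{maj} for $\lambda$, applied to the squares, so does the left side. Along a subsequence we get almost everywhere convergence for countably many $v$ and $f$ at once. After thinning $\mathcal J$, we can therefore fix a normal point $a$ such that $(a,y)$ generates $\lambda\times\nu$ along $\mathcal J$.

Let $\mathcal N\ni a$ be the set of relatively normal points in $Ha$. By \eqref{split}, all of them are normal. The metric
$$
d^*(x,x')=d(x,x')+\sup_j|\Delta_{F_j}(x)-\Delta_{F_j}(x')|
$$
is complete on $\mathcal N$, because each $\Delta_{F_j}$ is continuous and a uniform limit of null sequences is a null sequence. The sets
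$$
O_m=\bigl\{x\in\mathcal N:\Psi_{F_n}(x,y)>\tfrac c5|F_n|\text{ for some }n\ge m\bigr\}
$$
are open. If $x$ lies in all of them, then $xy$ is not normal, since $\int\chi\,d\lambda=0$. By the Baire theorem, it is enough to fix $x_0\in\mathcal N$, $\eps>0$ and $m$, and to find $x\in O_m$ with $d^*(x,x_0)\le2\eps$. Note that $\lambda_{x_0}=\lambda_a$.

\smallskip\noindent\emph{Step 2: the parameters.}
Put $\eta=\frac c{20C}$ and choose $\theta>0$ with $(4+\frac{11C}{c\eta})\theta\le\eps$. Take $K$, $\phi=\Delta_K$ and $s'$ from Proposition~\ref{ae}(a). With $L$ from Proposition~\ref{two}, choose $\gamma>0$ such that
\begin{equation}\label{gamma}
\Bigl(\frac{16L}c+3C\Bigr)\gamma\le\min\Bigl\{\frac{sc}{20},\,s'\theta\Bigr\}.
\end{equation}
Let $\K$ be the compact set consisting of $\log(1+\chi)$ and the functions
$$
x\mapsto\log(1+t_1u(x))+t_2\phi(x)+t_3\chi(xy'),\qquad t_1,t_2,t_3\in[-1,1],\ y'\in X.
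$$
Fix $r\le\eps/2$ as in Lemma~\ref{dec}, so small that $d(x,x')\le r$ implies $|\phi(x)-\phi(x')|\le\theta$. By Theorem~\ref{tools}(b), there is a tiling whose shapes are sufficiently invariant for that lemma. Let $Q$ be the union of the sets $SS^{-1}$ over the shapes $S$. In any tiling with these shapes, the tile containing $g$ lies in $Qg$.

Since $x_0$ is relatively normal and $\max\bar\phi<\theta$, there is $j_0$ such that, for $j\ge j_0$, each of the three numbers
\begin{equation}\label{j0}
\sum_{g\in F_j}\phi(T_gx_0),\qquad|\{g\in F_j:Qg\not\subset F_j\}|,\qquad\max_{k\in K}|kF_j\triangle F_j|
\end{equation}
is at most $\theta|F_j|$. Let $E_0=\{1_G\}\cup\bigcup_{j<j_0}F_j$.

Finally, take a large $n\in\mathcal J$, $n\ge m$, and write $F=F_n$, $N=|F|$. Asymptotic notation below refers to $n\to\infty$ in $\mathcal J$.

\smallskip\noindent\emph{Step 3: a random Riesz product.}
There are measures $\xi_h$ on $\Omega$, for $h\in F$, such that
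\begin{equation}\label{conv}
\frac1N\sum_{h\in F}\delta_{T_ha}\times\delta_{T_hy}\times\xi_h\longrightarrow\lambda\times\xi.
\end{equation}
To get them, couple a uniform $h\in F$ with a pair $(a',y')$ of distribution $\lambda\times\nu$, so that the expected distance from $(T_ha,T_hy)$ to $(a',y')$ is $o(1)$. Draw $\omega$ from $\xi$ conditioned on $y'$, and let $\xi_h$ be the distribution of $\omega$ given $h$.

The tilings with our shapes form a nonempty compact space, on which $G$ acts by right translations. By amenability, there is a random tiling with an invariant distribution. Let $q_S$ be the probability that a given element is the center of a tile of shape $S$. Then $\sum_Sq_S|S|=1$.

Choose independently such a tiling, the set $I$, a number $t$ with distribution $\mathfrak m$, and elements $\omega^{(h)}\in\Omega$ with distributions $\xi_h$. Let $\mathcal T$ be the family of tiles centered in $F$, and let $F'$ be their union. Define $\omega_{gh}=\omega^{(h)}_g$ for $Sh\in\mathcal T$ and $g\in S$, and let $\omega$ vanish outside $F'$.

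Let $E$ be the union of the tiles which meet $E_0$ or are contained in $U(\eta N)$, and let $W=F'\setminus E$. By the F\o lner property and \eqref{U}, for large $n$ we have, uniformly over the tilings,
\begin{equation}\label{sizes}
|F\triangle F'|=o(N),\qquad|E|\le cN/10,\qquad|E\cup F'|\le2N.
\end{equation}

We now estimate three random variables. For a finite set $V\subset G$ put
$$
\alpha_V(a,\omega,I,t)=\log\int\exp\Bigl(s'\sum_{g\in V}\phi\circ T_g\Bigr)R_V\,d\lambda_a\ \ge0.
$$
The first two variables are
$$
\boldsymbol\alpha=\sum_{V\in\mathcal T}\alpha_V(a,\omega,I,t),\qquad\boldsymbol\beta=\sum_{V\in\mathcal T}\beta_V(a,y,\omega,I,t).
$$
For $Sh\in\mathcal T$, the substitution $x\mapsto T_hx$ gives
$$
\beta_{Sh}(a,y,\omega,I,t)=\beta_S(T_ha,T_hy,\omega^{(h)},Ih^{-1},t),
$$
and likewise for $\alpha_{Sh}$. The set $Ih^{-1}$ has the same distribution as $I$. By \eqref{conv}, $\frac1N\E\boldsymbol\beta$ tends to $\sum_Sq_S\E\beta_S$ and $\frac1N\E\boldsymbol\alpha$ tends to $\sum_Sq_S\E\alpha_S$. Here the limiting expectations are those of Lemma~\ref{join}, averaged also over $t$. We have $\E\beta_S\le-sc|S|$ by (ii). By (i), $\int R_S(x)\,d\xi=1$ for every $x$, so Jensen's inequality and \eqref{phi} give $\E\alpha_S\le s'\theta|S|$. Hence
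\begin{equation}\label{ab}
\E\boldsymbol\beta\le(-sc+o(1))N,\qquad\E\boldsymbol\alpha\le(s'\theta+o(1))N.
\end{equation}

The third variable is built from the polynomial
$$
P(z)=\int\prod_{g\in I\cap W}(1+z\omega_g\,u\circ T_g)\,d\lambda^E_{x_0}.
$$
Clearly $P(0)=1$ and $P(t)>0$. For complex $|z|\le1$, we apply \eqref{maj}, then Lemma~\ref{dec}, and then \eqref{riesz} on each tile, to get
$$
|P(z)|\le\int(1+\chi)^{I\cap W}\,d\lambda^E_{1_X}\le\exp(2\gamma N).
$$
Since $t$ is independent of $P$, Proposition~\ref{two} shows that $\ell=2\gamma N-\log P(t)\ge0$ satisfies $\E\ell\le2L\gamma N$.

By this and \eqref{ab}, for large $n$ there is an outcome of our random choices with
$$
\frac{\boldsymbol\beta}{sN}+\frac c8\Bigl(\frac{\boldsymbol\alpha}{s'\theta N}+\frac\ell{2L\gamma N}\Bigr)\le-\frac c2.
$$
We fix such an outcome. The first term is at least $-1$, and the other two are nonnegative. Therefore
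\begin{equation}\label{fixed}
\boldsymbol\beta\le-\frac{scN}2,\qquad\boldsymbol\alpha\le\frac{8s'\theta N}c,\qquad-\log P(t)\le\frac{16L\gamma N}c.
\end{equation}
The point $x$ will be drawn from the measure
$$
d\rho=P(t)^{-1}R_W\,d\lambda^E_{x_0}.
$$
It is absolutely continuous with respect to $\lambda_a$. By Proposition~\ref{ae}(b), $\rho$-almost every $x$ satisfies
\begin{equation}\label{shadow}
x\in\mathcal N\quad\text{and}\quad d(T_gx,T_gx_0)\le r\ \text{ for all }g\in E.
\end{equation}

\smallskip\noindent\emph{Step 4: the product $xy$ is biased.}
Apply Lemma~\ref{dec} to $E$ and the tiles in $W$. Omitting from $\boldsymbol\beta$ the tiles contained in $E$ changes it by at most $s|E|/2$. By \eqref{fixed}, \eqref{sizes} and \eqref{gamma},
$$
\log\int\exp\bigl(-s\Psi_W(x,y)\bigr)d\rho(x)\le\frac{16L\gamma N}c+2\gamma N-\frac{scN}2+\frac{scN}{20}\le-\frac{2scN}5.
$$
So $\Psi_W(x,y)>\frac3{10}cN$ outside a set of $\rho$-measure at most $\exp(-scN/10)$. Moreover, $|\Psi_F-\Psi_W|\le\frac12|F\triangle W|\le\frac1{20}cN+o(N)$. Hence, with $\rho$-probability $1-o(1)$,
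\begin{equation}\label{bias}
\Psi_F(x,y)>cN/5.
\end{equation}

\smallskip\noindent\emph{Step 5: all averages of $x$ remain under control.}
For $i\ge0$ let $W_i$ be the union of $W$ and the tiles contained in $U(2^iN)\setminus E$. Then $|E\cup W_i|\le3C2^iN$. Apply Lemma~\ref{dec} to $E$ and the tiles in $W_i$. The tiles in $W$ contribute at most $\boldsymbol\alpha$, and the others are covered by \eqref{phi}. Thus
\begin{multline*}
\log\int\exp\Bigl(s'\sum_{g\in W_i}\phi\circ T_g\Bigr)d\rho\\
\le\frac{16L\gamma N}c+3C\gamma2^iN+\frac{8s'\theta N}c+Cs'\theta2^iN\le\frac{10C}c\,s'\theta2^iN.
\end{multline*}
Outside a set of $\rho$-measure at most $\sum_{i\ge0}\exp(-s'\theta2^iN)=o(1)$, we therefore have
\begin{equation}\label{all}
\sum_{g\in W_i}\phi(T_gx)\le\frac{11C}c\,\theta2^iN\quad\text{for all }i\ge0.
\end{equation}

For large $n$ we can pick $x$ satisfying \eqref{shadow}, \eqref{bias} and \eqref{all}. Then $x\in O_m$, and it remains to bound $d^*(x,x_0)$. As $E_0\subset E$, we have $d(x,x_0)\le\eps$ and, by \eqref{lip}, $|\Delta_{F_j}(x)-\Delta_{F_j}(x_0)|\le\eps$ for $j<j_0$.

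Let $j\ge j_0$. We split $\sum_{g\in F_j}\phi(T_gx)$ into three parts.
\begin{itemize}
\item The elements whose tile is not contained in $F_j$ contribute at most $\theta|F_j|$, by \eqref{j0}.
\item The elements of $E$ contribute at most $2\theta|F_j|$, by \eqref{shadow}, \eqref{j0} and the choice of $r$.
\item If $|F_j|\le\eta N$, there are no other elements, by the definition of $E$. Otherwise the remaining elements lie in $W_i$, where $i\ge0$ is the least integer with $|F_j|\le2^iN$. Then $2^iN\le|F_j|/\eta$, so by \eqref{all} they contribute at most $\frac{11C}{c\eta}\theta|F_j|$.
\end{itemize}
Now \eqref{local} and \eqref{j0} give $\Delta_{F_j}(x)\le(4+\frac{11C}{c\eta})\theta\le\eps$, as well as $\Delta_{F_j}(x_0)\le2\theta\le\eps$. Both numbers are nonnegative, so they differ by at most $\eps$. We conclude that $d^*(x,x_0)\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpe}]
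Here $H=X$, so relative normality is the same as normality. Almost every point is normal by Proposition~\ref{ae}(b). The two implications are Propositions~\ref{easy} and~\ref{hard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
By the pointwise ergodic theorem for tempered sequences \cite{L}, almost every point is normal. Suppose that $y$ preserves normality. By Proposition~\ref{hard}, it is deterministic. By Proposition~\ref{ae}(b) and \eqref{split}, every normal element of $X/H$ has the form $Hx$ with $x$ normal. Then $xy$ is normal, and so is $Hxy$. Thus $Hy$ preserves normality. The converse follows from Proposition~\ref{easy} and \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
The natural extension of $T$ is an ergodic automorphism of a compact metrizable group $\tilde X$. Every such automorphism has completely positive entropy, by the theorems of V.\ A.\ Rokhlin \cite{Ro} and S.\ A.\ Yuzvinskii \cite{Y}. The projection $\tilde X\to X$ is a surjective homomorphism, and it induces an entropy-preserving bijection between the invariant measures. So a point of $\tilde X$ is normal, or deterministic, exactly when its image is. Theorem~\ref{cpe} with $G=\Z$ now gives the equivalence in $X$ for all F\o lner sequences in $\N$ satisfying \eqref{star}, in particular for the usual averages.

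Let $X$ be Abelian and let $\F$ be any F\o lner sequence in $\N$. Deterministic points still preserve normality, as Proposition~\ref{easy} does not use \eqref{star}. Let $y$ generate a measure $\nu$ of positive entropy along a subsequence of $\F$. We may assume that the cardinalities at least double along this subsequence, so that it satisfies \eqref{star}. The case already proved then yields a joining $\zeta$ of $\lambda$ and $\nu$ whose image under multiplication is not $\lambda$. The system $(X,T)$ has the weak specification property (see \cite{Da} and \cite{DW}). For such systems, \cite[Theorem~1.4]{Do} states that, given a joining of an ergodic measure on $X$ with a measure quasi-generated by $y$, there is a point $x$, generic along $\F$ for the ergodic measure, such that $(x,y)$ quasi-generates the joining. Applied to $\zeta$, it gives a normal $x$ with $xy$ not normal.
\end{proof}

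\begin{rem}
In the setting of Theorem~\ref{cpe}, the complete space $(\mathcal N,d^*)$ consists of all normal points and does not depend on $y$. We have shown that $xy$ fails to be normal for a residual set of $x\in\mathcal N$. Hence, given countably many nondeterministic points $y_k$, there is one normal $x$ for which none of the products $xy_k$ is normal.

Condition \eqref{star} was used to control all the sets $F_j$ simultaneously. We do not know whether Theorem~\ref{cpe} holds without it for every amenable group.
\end{rem}

\end{document}
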